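\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Av{\mathcal{A}_\tau}
\def\Imm{\operatorname{Im}}
\def\dist{\operatorname{dist}}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Sharp global stability in 2D]{Sharp global stability estimates for the Gel'fand-Calder\'on inverse problem in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a planar Lipschitz domain, we show that a potential of class $C^m$, $m>0$, depends on its Dirichlet-to-Neumann map with modulus of continuity $|\log\varepsilon|^{-m}$ in the uniform norm. This modulus is optimal, even for real potentials. We also prove sharp estimates in Sobolev and Besov norms, which cover $L^p$ potentials, $p>1$, without any smoothness.
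\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\R^2$ be a bounded Lipschitz domain and let $v\in L^p(D)$, $p>1$, be complex-valued. We consider the equation
\begin{equation}\label{equa}
-\Delta\psi+v\psi=0\quad\text{in }D,
\end{equation}
and always assume that it has no nonzero solution in $H^1_0(D)$. Every $f\in H^{1/2}(\partial D)$ is then the trace of a unique solution $\psi\in H^1(D)$. The Dirichlet-to-Neumann map $\Phi=\Phi_v:f\mapsto\partial\psi/\partial\nu\in H^{-1/2}(\partial D)$ is given by the bilinear pairing
\[
\langle\Phi f,\phi|_{\partial D}\rangle=\int_D(\nabla\psi\cdot\nabla\phi+v\psi\phi),\qquad\phi\in H^1(D).
\]
The Gel'fand-Calder\'on problem \cite{G,C} asks for the recovery of $v$ from $\Phi$.

In dimension at least three, uniqueness goes back to \cite{SU,N1} and logarithmic stability to \cite{A}; an exponent that grows with the smoothness of $v$ was obtained in \cite{N2}. In the plane, uniqueness is due to Nachman \cite{Na} for potentials of conductivity type and to Bukhgeim \cite{B} without this structure. It was extended to $L^p$ potentials with $p>2$ in \cite{BIY}, with $p>4/3$ in \cite{BTW}, and recently with $p>1$ by C\^arstea and Wang \cite{CW} and by Feizmohammadi \cite{F}.

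The known planar stability estimates bound $v_1-v_2$ by $(\log(3+\varepsilon^{-1}))^{-\alpha}$, where $\varepsilon$ is a norm of $\Phi_1-\Phi_2$. The first one for general potentials is due to Novikov and Santacesaria \cite{NS}. For $C^2$ potentials vanishing on $\partial D$ together with their normal derivatives, they obtained $\alpha=1/2$ in the uniform norm, up to an iterated logarithm. Without the boundary condition they obtained any $\alpha<1/5$. Santacesaria \cite{S1} raised $1/2$ to $3/4$, again up to iterated logarithms. For $W^{s,2}$ potentials, $0<s\le1$, $s\ne1/2$, the exponent $s/2$ in the $L^2$ norm was proved by Bl\aa sten, Imanuvilov and Yamamoto \cite{BIY}; see also \cite{Bl}. Larger exponents are known for real potentials of conductivity type, for which \cite{S2} gives $\alpha=m-2$ in the class $W^{m,1}$. In the opposite direction, Mandache \cite{M} showed that in the class $C^m$ the exponent cannot exceed $m$ for complex potentials, or $3m/2$ for real ones.

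Here we find the exact modulus of continuity. Let $X=H^{1/2}(\partial D)\cap C(\partial D)$, with the sum of the two norms, and put
\[
\|A\|=\sup\{|\langle Af,f'\rangle|:\ \|f\|_X\le1,\ \|f'\|_X\le1\}.
\]
Up to a constant, $\|A\|$ is at most the operator norm $H^{1/2}\to H^{-1/2}$, and at most the operator norm $L^\infty\to L^\infty$ used in \cite{NS,S1}. Our stability estimates therefore hold with either of these norms as well.

\begin{theo}\label{maintheo}
Let $D\subset\R^2$ be a bounded Lipschitz domain and let $m>0$ be real. Let $v_1,v_2\in C^m(\bar D)$ satisfy $\|v_j\|_{C^m(\bar D)}\le N$, and let $\Phi_1,\Phi_2$ be their Dirichlet-to-Neumann maps. Then, with $C=C(D,N,m)$,
\begin{equation}\label{est}
\|v_1-v_2\|_{L^\infty(D)}\le C\big(\log(3+\|\Phi_1-\Phi_2\|^{-1})\big)^{-m}.
\end{equation}
\end{theo}

For the $C^2$ potentials of \cite{NS,S1} the exponent is thus $2$. There is no iterated logarithm, and no condition is imposed on $\partial D$.

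Theorem \ref{maintheo} is a special case of an estimate in which only the difference $v_1-v_2$ has to be smooth. Let $P_j$, $j\ge0$, be the inhomogeneous Littlewood-Paley projections. The Besov space $B^s_{q,r}(\R^2)$ is normed by $\|(2^{js}\|P_jf\|_{L^q})_{j\ge0}\|_{\ell^r}$, and $B^s_{q,r}(D)$ is the space of restrictions to $D$, with the quotient norm. We write
\[
\|f\|_{s,q}=\|f\|_{B^s_{q,\infty}(D)}\quad\text{for }s>0,\qquad\|f\|_{0,q}=\|f\|_{L^q(D)}.
\]

\begin{theo}\label{gentheo}
Let $1<p\le\infty$, $1\le q\le p$, $s\ge0$ and $\frac2p-2<\sigma<s$. There is $C=C(D,N,p,q,s,\sigma)$ such that, whenever $\|v_j\|_{L^p(D)}\le N$ for $j=1,2$,
\begin{equation}\label{gen1}
\|v_1-v_2\|_{B^\sigma_{q,1}(D)}\le C\tau^{\sigma-s}\|v_1-v_2\|_{s,q}+Ce^{C\tau}\|\Phi_1-\Phi_2\|
\end{equation}
for every $\tau\ge1$. If moreover $\|v_1-v_2\|_{s,q}\le N$, then
\begin{equation}\label{gen2}
\|v_1-v_2\|_{B^\sigma_{q,1}(D)}\le C\big(\log(3+\|\Phi_1-\Phi_2\|^{-1})\big)^{-(s-\sigma)}.
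\end{equation}
\end{theo}

Recall that $W^{s,q}\subset B^s_{q,\infty}$ and $B^\sigma_{q,1}\subset W^{\sigma,q}$. Together with the Sobolev embeddings, \eqref{gen2} gives the following.
\begin{itemize}
\item[\it i)] For potentials bounded in $W^{s,q}(D)$, with any $s>0$ and $1\le q\le\infty$, the exponent in the $L^q$ norm is $s$.
\item[\it ii)] For potentials bounded only in $L^p(D)$, $p>1$, the exponent in the $W^{-t,p}$ norm is $t$, for $0<t<2-2/p$. This is a quantitative form of the uniqueness theorem of \cite{CW,F}. For bounded potentials the exponent in the $H^{-1}$ norm is $1$.
\item[\it iii)] The exponent $m-2$ of \cite{S2} holds for arbitrary potentials bounded in $W^{m,1}(D)$, $m>2$.
\end{itemize}
We do not know whether the restriction $\sigma>2/p-2$ can be relaxed. It concerns only norms of negative order.

The modulus in \eqref{est} and \eqref{gen2} is attained, for every choice of the parameters, by small real potentials.

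\begin{theo}\label{opttheo}
Let $s\ge0$, $\sigma<s$ and $N>0$. There are $c,C>0$ and real potentials $v^{(n)}\in C_c^\infty(D)$, $n\ge5$, such that $\|v^{(n)}\|_{C^s(\bar D)}\le N$, the maps $\Phi_{\pm v^{(n)}}$ are defined, and
\[
\|v^{(n)}\|_{B^\sigma_{1,\infty}(D)}\ge c\,n^{\sigma-s},\qquad
\|\Phi_{v^{(n)}}-\Phi_{-v^{(n)}}\|_{H^{1/2}\to H^{-1/2}}\le Ce^{-cn}.
\]
If $\partial D$ is $C^2$, the last bound also holds in the norm $L^\infty\to L^\infty$.
\end{theo}

Hence the right sides of \eqref{est} and \eqref{gen2} cannot be multiplied by any factor that tends to zero with $\|\Phi_1-\Phi_2\|$.

\smallskip
Like \cite{NS}, we insert Bukhgeim's solutions \cite{B} into Alessandrini's identity \cite{A}. Averaging over the critical point of the phase was used in \cite{BTW,T,CW}, and averaging over the large parameter appears in \cite{HT,T}. Our treatment of the Born series is closest to that of \cite{CW}: only finitely many terms matter, and in each of them the average singles out the alternating sum of the integration variables. Multilinear forms of this kind go back to Brown \cite{Br}.

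The new step is to average over both complex coefficients of the phase, with weights chosen so that the leading term is a frequency cutoff of $v_1-v_2$. The remaining terms are then operators of small norm applied to $v_1-v_2$. They can be absorbed, and so they do not limit the exponent. Theorem \ref{opttheo} is proved in section \ref{secopt}. It follows the scheme of \cite{M}, with the entropy count replaced by the Borsuk-Ulam theorem, used as in the theory of nonlinear widths \cite{DHM}.

\section{Bukhgeim-type solutions and their averages}\label{secsol}

This section defines the solutions and the average that we apply to their products. We identify $\R^2$ with $\C$. All integrals in complex variables are taken with respect to area, and $1/p+1/p'=1$. The potentials satisfy $\|v_j\|_{L^p(D)}\le N$ and are extended by zero. We put
\[
w=v_1-v_2,\qquad\varepsilon=\|\Phi_1-\Phi_2\|.
\]
Fix $\chi\in C_c^\infty(\C)$ equal to $1$ near $\bar D$, and let $R$ be the diameter of its support.

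For $z_0,\lambda,k\in\C$ let
\[
\varphi(z)=\lambda(z-z_0)^2+k(z-z_0),\qquad E=e^{\varphi-\bar\varphi}=e^{2i\Imm\varphi}.
\]
Let $T$ and $\bar T$ denote convolution with $1/(\pi z)$ and $1/(\pi\bar z)$, so that $\partial_{\bar z}T=\partial_z\bar T=I$. For $f$ supported in $\bar D$, set
\begin{equation}\label{defG}
G_1f=\tfrac14T\big(\chi\bar E\,\bar T(Ef)\big),\qquad G_2f=\tfrac14\bar T\big(\chi\bar E\,T(Ef)\big).
\end{equation}
The kernels of these operators are
\begin{equation}\label{defg}
\begin{aligned}
g_1(z,\zeta)&=\frac{E(\zeta)}{4\pi^2}\int\frac{\chi(\eta)\bar E(\eta)}{(z-\eta)(\bar\eta-\bar\zeta)}\,d\eta,\\
g_2(z,\zeta)&=\frac{E(\zeta)}{4\pi^2}\int\frac{\chi(\eta)\bar E(\eta)}{(\bar z-\bar\eta)(\eta-\zeta)}\,d\eta.
\end{aligned}
\end{equation}
Suppose that $\mu_j\in C(\bar D)$ solves
\begin{equation}\label{eqmu}
\mu_j=1+G_j(v_j\mu_j),\qquad j=1,2,
\end{equation}
and put $\psi_1=e^{\varphi}\mu_1$, $\psi_2=e^{-\bar\varphi}\mu_2$. In $D$ we have
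\[
4\partial_{\bar z}\psi_1=e^{\bar\varphi}\bar T(Ev_1\mu_1),\qquad4\partial_z\psi_2=e^{-\varphi}T(Ev_2\mu_2).
\]
One more differentiation gives $\Delta\psi_j=v_j\psi_j$. Note also that $\psi_1\psi_2=E\mu_1\mu_2$.

Fix a Schwartz function $\kappa$ whose Fourier transform has compact support and equals $1$ near the origin. By Fourier inversion,
\[
\kappa(y)=\int e^{-2i\Imm(ky)}\omega_2(k)\,dk\quad\text{with }\omega_2\in C_c^\infty(\C).
\]
Fix also a radial $\omega_1\in C_c^\infty(\{1<|\lambda|<2\})$ with integral $1$, and let
\[
\rho(\xi)=\int e^{2i\Imm(\lambda\xi)}\omega_1(\lambda)\,d\lambda.
\]
Then $\rho$ is an even Schwartz function with $\rho(0)=1$, so $|\rho(\xi)-1|\le C|\xi|^2$. For $\tau\ge1$ we put $\kappa_\tau(y)=\tau^2\kappa(\tau y)$ and define
\[
\Av F=\tau^{-2}\iint F(\lambda,k)\,\omega_1(\lambda/\tau)\,\omega_2(k/\tau)\,d\lambda\,dk.
\]
This average involves only the parameters
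\begin{equation}\label{range}
\tau\le|\lambda|\le2\tau,\qquad|k|\le C\tau.
\end{equation}
It satisfies $|\Av F|\le C\tau^2\sup|F|$ and
\begin{equation}\label{avexp}
\Av\,e^{2i\Imm(\lambda\xi+ky)}=\rho(\tau\xi)\,\kappa_\tau(-y),\qquad\xi,y\in\C.
\end{equation}
Finally, the averaged Born terms are
\[
h_{n_1,n_2}(z_0)=\Av\int_DE\,w\,\big[(G_1v_1)^{n_1}1\big]\big[(G_2v_2)^{n_2}1\big]\,dz,\qquad n_1,n_2\ge0,
\]
where $G_jv_j$ stands for the operator $\mu\mapsto G_j(v_j\mu)$.

\section{Estimates for $G_j$, $\mu_j$, $h_{n_1,n_2}$}\label{secest}

We state here the four lemmata on which Theorem \ref{gentheo} rests. Their proofs are in section \ref{secpf}. We fix
\[
1<p\le\infty,\qquad1\le q\le p,\qquad0<t<2/p'.
\]
Constants may depend on $D$, $N$ and the exponents, but not on $\tau$, $z_0$, $\lambda$, $k$, or the variable $u$ below.

\begin{lem}\label{lem1}
There are $\gamma>0$ and $r>2$, depending only on $p$, such that for $f\in L^p(D)$, $|\lambda|\ge1$ and $j=1,2$,
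\[
\|G_jf\|_{C(\bar D)}\le C|\lambda|^{-2\gamma}\|f\|_{L^p},\qquad\|G_jf\|_{W^{1,r}(D)}\le C\|f\|_{L^p}.
\]
\end{lem}

Consequently there is $\tau_0$ such that, for $\tau\ge\tau_0$ and $\lambda,k$ as in \eqref{range},
\begin{equation}\label{contr}
\|G_jv_j\|_{C(\bar D)\to C(\bar D)}\le\tau^{-\gamma}\le\tfrac12.
\end{equation}
Equation \eqref{eqmu} is then solved by $\mu_j=\sum_{n\ge0}(G_jv_j)^n1$, and $\|\mu_j\|_{W^{1,r}(D)}\le C$. Let
\[
\Omega=\{z\in\C:\dist(z,D)<R+1\}.
\]
The functions $\psi_j$ are $H^1(D)$ solutions of \eqref{equa} with $v=v_j$, and
\begin{equation}\label{growth}
\|\psi_j|_{\partial D}\|_X\le Ce^{C\tau},\qquad z_0\in\Omega.
\end{equation}

We now describe the averaged terms. For $n\ge1$, $S\in\C$ and $a,b\in\C^n$, put
\begin{equation}\label{defy}
\begin{gathered}
y_{2l}=S+\sum_{j\le l}b_j-\sum_{j>l}a_j\quad(0\le l\le n),\\
y_{2l-1}=y_{2l}-a_l\quad(1\le l\le n),\qquad
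Q(a,b)=2\sum_{l=1}^na_l(b_1+\dots+b_l).
\end{gathered}
\end{equation}
For $u\in\C$ and $f_0,\dots,f_n$ supported in $\bar D$, define
\[
M_u(f_0,\dots,f_n)(S)=\int_{\C^{2n}}\rho(\tau Q+\tau u^2)\prod_{l=0}^nf_l(y_{2l})\prod_{l=1}^n\frac{\chi(y_{2l-1})}{4\pi^2a_l\bar b_l}\,da\,db.
\]
Since $a_l=y_{2l}-y_{2l-1}$ and $b_l=y_{2l-1}-y_{2l-2}$, the integrand vanishes outside
\[
\mathcal U=\{(a,b):|a_l|\le R,\ |b_l|\le R\text{ for all }l\}.
\]

\begin{lem}\label{lem2}
For all $z_0\in\C$ we have
\begin{equation}\label{h00}
h_{0,0}(z_0)=\int\kappa_\tau(u)\rho(\tau u^2)\,w(z_0-u)\,du,
\end{equation}
and, if $n_1+n_2\ge1$,
\begin{equation}\label{hn}
h_{n_1,n_2}(z_0)=\int\kappa_\tau(u)\,M_u(\underbrace{v_1,\dots,v_1}_{n_1},w,\underbrace{v_2,\dots,v_2}_{n_2})(z_0-u)\,du.
\end{equation}
\end{lem}

\begin{lem}\label{lem3}
Let $n\ge2$ and $0\le l_0\le n$. Then, for $\tau\ge1$,
\[
\|M_u(f_0,\dots,f_n)\|_{L^q(\R^2)}\le C_n(1+\tau|u|^2)^2\,\tau^{-t}\,\|f_{l_0}\|_{L^q}\prod_{l\ne l_0}\|f_l\|_{L^p}.
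\]
\end{lem}

The terms with $n=1$ have a smaller gain, but they keep it in a norm of order $-t$.

\begin{lem}\label{lem4}
Let $Y$ be $L^q(\R^2)$ or $B^{-t}_{q,1}(\R^2)$, and let $\theta=\frac1{2p'}-\frac t4>0$. For $f\in L^q(D)$, $v\in L^p(D)$ and $\tau\ge1$,
\[
\|M_u(f,v)\|_Y+\|M_u(v,f)\|_Y\le C(1+\tau|u|^2)^3\,\tau^{-\theta}\,\|v\|_{L^p}\|f\|_Y.
\]
\end{lem}

\section{Proofs of Theorems \ref{maintheo} and \ref{gentheo}}

Both theorems follow from the next estimate, in which $p,q,t$ are as in section \ref{secest}.

\begin{prop}\label{mainprop}
For all $\tau\ge1$,
\begin{equation}\label{key}
\|w\|_{B^{-t}_{q,1}(\R^2)}\le C\tau^{-t}\|w\|_{L^q}+Ce^{C\tau}\varepsilon.
\end{equation}
\end{prop}

\begin{proof}
Write $Y=B^{-t}_{q,1}(\R^2)$. Since $L^q\subset Y$, the left side is finite, and it suffices to treat large $\tau\ge\tau_0$. The rapid decay of $\kappa$ and the bound $|\rho(\xi)-1|\le C|\xi|^2$ give
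\begin{gather}
\int|\kappa_\tau(u)|(1+\tau|u|^2)^3du\le C,\label{mom1}\\
\int_{|u|\ge1}|\kappa_\tau(u)|(1+\tau|u|^2)^3du+\int|\kappa_\tau(u)|\,|\rho(\tau u^2)-1|\,du\le C\tau^{-2}.\label{mom2}
\end{gather}
We claim that $\mathcal R=\kappa_\tau*w+h_{1,0}+h_{0,1}$ satisfies
\begin{equation}\label{rem}
\|\mathcal R\|_{L^q(\R^2)}\le C\tau^{-t}\|w\|_{L^q}+Ce^{C\tau}\varepsilon.
\end{equation}

The symmetry of $\Phi_2$ yields Alessandrini's identity
\begin{equation}\label{aless}
\int_Dw\,\psi_1\psi_2\,dz=\langle(\Phi_1-\Phi_2)\psi_1|_{\partial D},\psi_2|_{\partial D}\rangle.
\end{equation}
We expand $\mu_1,\mu_2$ in their Neumann series, apply $\Av$, and use \eqref{growth}. This gives
\[
\Big|\sum_{n_1,n_2\ge0}h_{n_1,n_2}(z_0)\Big|\le Ce^{C\tau}\varepsilon,\qquad z_0\in\Omega.
\]
Fix an integer $n_0\ge\max(2,4/\gamma)$. By \eqref{contr},
\[
\sum_{n_1+n_2>n_0}|h_{n_1,n_2}(z_0)|\le C\tau^2\sum_{n>n_0}(n+1)\tau^{-\gamma n}\|w\|_{L^1}\le C\tau^{-2}\|w\|_{L^q}.
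\]
By \eqref{hn}, Lemma \ref{lem3} with $l_0=n_1$, Minkowski's inequality and \eqref{mom1},
\[
\|h_{n_1,n_2}\|_{L^q}\le C\tau^{-t}\|w\|_{L^q},\qquad2\le n_1+n_2\le n_0.
\]
By \eqref{h00} and \eqref{mom2},
\[
\|h_{0,0}-\kappa_\tau*w\|_{L^q}\le C\tau^{-2}\|w\|_{L^q}.
\]
Since $t<2$ and $\Omega$ is bounded, these four estimates give the bound \eqref{rem} for $\|\mathcal R\|_{L^q(\Omega)}$.

The functions $w$, $M_u(v_1,w)$ and $M_u(w,v_2)$ vanish at distance greater than $R$ from $D$. For $z_0\notin\Omega$, therefore, only $|u|\ge1$ contributes to the three integrals that make up $\mathcal R(z_0)$. By \eqref{mom2} and the $L^q$ bound of Lemma \ref{lem4}, we get $\|\mathcal R\|_{L^q(\R^2\setminus\Omega)}\le C\tau^{-2}\|w\|_{L^q}$. This proves \eqref{rem}.

Now write
\[
w=(w-\kappa_\tau*w)+\mathcal R-h_{1,0}-h_{0,1}.
\]
We have $P_j(w-\kappa_\tau*w)=0$ for $2^j\le c\tau$, so $\|w-\kappa_\tau*w\|_Y\le C\tau^{-t}\|w\|_{L^q}$. The norm of $Y$ is translation invariant, so \eqref{hn}, Lemma \ref{lem4} and \eqref{mom1} give $\|h_{1,0}\|_Y+\|h_{0,1}\|_Y\le C\tau^{-\theta}\|w\|_Y$. Hence
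\[
\|w\|_Y\le C\tau^{-t}\|w\|_{L^q}+Ce^{C\tau}\varepsilon+C\tau^{-\theta}\|w\|_Y.
\]
For large $\tau$ the last term is absorbed by the left side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gentheo}]
If $s=0$, then \eqref{gen1} follows from \eqref{key} with $t=-\sigma$.

Let $s>0$, and choose $t\in(0,2/p')$ with $-t<\sigma$. We use Rychkov's theorem \cite{R}: a bounded Lipschitz domain has a linear extension operator $\mathcal E$ that is bounded from $B^{s'}_{q,r}(D)$ to $B^{s'}_{q,r}(\R^2)$ simultaneously for all $s'\in\R$ and $1\le q,r\le\infty$. Splitting the Littlewood-Paley sum of $\mathcal E(w|_D)$ at $2^j=\tau$, we obtain, for $-t<\sigma'<s$ and $\tau\ge1$,
\begin{equation}\label{interp}
\|w\|_{B^{\sigma'}_{q,1}(D)}\le C\tau^{\sigma'+t}\|w\|_{B^{-t}_{q,1}(\R^2)}+C\tau^{\sigma'-s}\|w\|_{s,q}.
\end{equation}
Take $\sigma'=0$, recall that $B^0_{q,1}\subset L^q$, and apply \eqref{key} with $K\tau$ in place of $\tau$, where $K\ge1$. This gives
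\[
\|w\|_{L^q}\le CK^{-t}\|w\|_{L^q}+C\tau^te^{CK\tau}\varepsilon+C\tau^{-s}\|w\|_{s,q},
\]
with $C$ independent of $K$. Fixing $K$ so that $CK^{-t}\le1/2$, we get, with a new constant,
\[
\|w\|_{L^q}\le C\tau^{-s}\|w\|_{s,q}+Ce^{C\tau}\varepsilon.
\]
We insert this into \eqref{key}, and the result into \eqref{interp} with $\sigma'=\sigma$. This proves \eqref{gen1}.

To prove \eqref{gen2}, let $C_1$ be the constant in \eqref{gen1}. If $\varepsilon=0$, let $\tau\to\infty$. Otherwise put $\ell=\log(3+\varepsilon^{-1})$. If $\varepsilon\le1$ and $\ell\ge2C_1$, take $\tau=\ell/(2C_1)$. Then
\[
e^{C_1\tau}\varepsilon=(3\varepsilon^2+\varepsilon)^{1/2}\le2\varepsilon^{1/2}\le C\ell^{\sigma-s},
\]
and \eqref{gen2} follows. In the remaining cases $\ell$ is bounded, and \eqref{gen2} follows from $\|w\|_{B^\sigma_{q,1}(D)}\le C\|w\|_{s,q}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maintheo}]
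Apply \eqref{gen2} with $p=q=\infty$, $s=m$, $\sigma=0$, and use the embeddings $C^m(\bar D)\subset B^m_{\infty,\infty}(D)$ and $B^0_{\infty,1}(D)\subset L^\infty(D)$.
\end{proof}

\section{Proofs of the Lemmata}\label{secpf}

\begin{proof}[Proof of Lemma \ref{lem1}]
We treat $G_1$; the proof for $G_2$ is the same. Let $p_0=\min(p,3/2)$ and $r=2p_0/(2-p_0)>2$. By the Hardy-Littlewood-Sobolev inequality, $\bar T$ maps $L^{p_0}$ to $L^r$. By the Calder\'on-Zygmund inequality, $T$ maps $L^r(\operatorname{supp}\chi)$ to $W^{1,r}(D)$. Since $|E|=1$, the second estimate follows, and $G_1f\in C(\bar D)$.

Let $z\in\bar D$. Taking absolute values in \eqref{defg} gives
\begin{equation}\label{logb}
|g_1(z,\zeta)|\le C\big(1+\big|\log|z-\zeta|\big|\big),\qquad\zeta\in D.
\end{equation}
Let $\vartheta$ be a smooth function with values in $[0,1]$, equal to $0$ near the origin and to $1$ outside the unit disc. For $0<\delta\le1$ put $\Gamma_\delta(y)=\vartheta(y/\delta)/y$. In \eqref{defg} we replace the amplitude by
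\[
F(\eta)=\chi(\eta)\,\Gamma_\delta(z-\eta)\,\overline{\Gamma_\delta(\eta-\zeta)}.
\]
The error has $L^1(D)$ norm in $\zeta$ at most
\[
C\int_D\int_{\operatorname{supp}\chi}\frac{1_{\{|z-\eta|<\delta\}}+1_{\{|\eta-\zeta|<\delta\}}}{|z-\eta|\,|\eta-\zeta|}\,d\eta\,d\zeta\le C\delta.
\]
The phase of $E$ is a real quadratic polynomial with Hessian determinant $-16|\lambda|^2$. Hence the Fourier transform of $\bar E$ has constant modulus $C/|\lambda|$, and
\[
\Big|\int\bar EF\,d\eta\Big|\le C|\lambda|^{-1}\|\hat F\|_{L^1}\le C|\lambda|^{-1}\|F\|_{H^2}\le C|\lambda|^{-1}\delta^{-4}.
\]
With $\delta=|\lambda|^{-1/5}$ we obtain $\|g_1(z,\cdot)\|_{L^1(D)}\le C|\lambda|^{-1/5}$. By \eqref{logb}, $g_1(z,\cdot)$ is also bounded in $L^{2p'}(D)$. H\"older's inequality then gives
\[
\|g_1(z,\cdot)\|_{L^{p'}(D)}\le C|\lambda|^{-2\gamma},\qquad2\gamma=\frac1{5(2p'-1)},
\]
which implies the first estimate.
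\end{proof}

\begin{proof}[Proof of Lemma \ref{lem2}]
Formula \eqref{h00} is immediate from \eqref{avexp}. Let $n=n_1+n_2\ge1$, and let $f_0,\dots,f_n$ be the functions listed in \eqref{hn}. We write out the iterates using \eqref{defg}. The variable of $f_l$ is called $y_{2l}$, and the variable $\eta$ in the kernel that joins $y_{2l-2}$ and $y_{2l}$ is called $y_{2l-1}$. This kernel is $g_1(y_{2l},y_{2l-2})$ for $l\le n_1$ and $g_2(y_{2l-2},y_{2l})$ for $l>n_1$. In both cases its denominator is $a_l\bar b_l$, where $a_l=y_{2l}-y_{2l-1}$ and $b_l=y_{2l-1}-y_{2l-2}$. Hence
\[
h_{n_1,n_2}(z_0)=\Av\int_{\C^{2n+1}}\exp\Big(2i\Imm\sum_{j=0}^{2n}(-1)^j\varphi(y_j)\Big)\prod_{l=0}^nf_l(y_{2l})\prod_{l=1}^n\frac{\chi(y_{2l-1})}{4\pi^2a_l\bar b_l}\,dy.
\]
The integral converges absolutely: integration in the odd variables produces logarithmic kernels, as in \eqref{logb}, and $f_l\in L^p$. So Fubini's theorem applies.

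Let $S=\sum_j(-1)^jy_j=y_0+\sum_la_l$. The change of variables $y\mapsto(S,a,b)$ preserves measure, and its inverse is \eqref{defy}. Put $A_l=\sum_{j>l}a_j$ and $B_l=\sum_{j\le l}b_j$, so that $A_n=B_0=0$. Then
\begin{align*}
\sum_{j=0}^{2n}(-1)^j(y_j-S)^2&=\sum_{l=0}^n(B_l-A_l)^2-\sum_{l=1}^n(B_l-A_{l-1})^2\\
&=2\sum_{l=1}^nB_l(A_{l-1}-A_l)=Q(a,b).
\end{align*}
Since $\sum_j(-1)^j=1$ and $\sum_j(-1)^j(y_j-S)=0$, it follows that
\[
\sum_{j=0}^{2n}(-1)^j\varphi(y_j)=\lambda(Q+u^2)-ku,\qquad u=z_0-S.
\]
By \eqref{avexp}, the average of the exponential is $\rho(\tau Q+\tau u^2)\kappa_\tau(u)$. This proves \eqref{hn}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem3}]
Let $\Pi=\prod_{l=1}^n|a_l||b_l|$. We first show that for each $0<\alpha<2$ there is $\beta>1$ such that
\begin{equation}\label{finite}
\int_{\mathcal U}|Q|^{-\alpha}\Pi^{-\beta}\,da\,db<\infty.
\end{equation}
Since $\mathcal U$ is bounded, we may assume that $\alpha=2-4\delta$ with $0<\delta<1/4$. Take $\beta=1+\delta$. As $n\ge2$, we can write
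\[
Q/2=a_1b_1+\xi,\qquad\xi=a_2(b_1+b_2)+\xi',
\]
where $\xi'$ does not depend on $a_1,a_2$. On $\mathcal U$ we have $|a_1|^{-\beta}\le C|a_1|^{-1-2\delta}$, and by scaling
\[
\int_{\C}|a_1b_1+\xi|^{-2+4\delta}|a_1|^{-1-2\delta}\,da_1=C|b_1|^{-1+2\delta}|\xi|^{-1+2\delta}.
\]
Next,
\[
\sup_{y'\in\C}\int_{|y|\le R}|y-y'|^{-1+2\delta}|y|^{-1-\delta}\,dy<\infty,
\]
because the two singularities have total order $2-\delta$. Thus the integral in $a_2$ is at most $C|b_1+b_2|^{-1+2\delta}$, and the subsequent integral in $b_2$ is bounded. What remains is $|b_1|^{-2+\delta}\prod_{l\ge3}(|a_l||b_l|)^{-\beta}$, which is integrable. This proves \eqref{finite}.

The inequality $1+\tau|Q|\le(1+\tau|Q+u^2|)(1+\tau|u|^2)$ and the decay of $\rho$ give
\[
|\rho(\tau Q+\tau u^2)|\le C(1+\tau|u|^2)^2\tau^{-t}|Q|^{-t}.
\]
It therefore suffices to prove, for nonnegative $f_l$, that
\[
\mathcal M(S)=\int_{\mathcal U}|Q|^{-t}\Pi^{-1}\prod_{l=0}^nf_l(y_{2l})\,da\,db
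\]
satisfies $\|\mathcal M\|_{L^q}\le C\|f_{l_0}\|_{L^q}\prod_{l\ne l_0}\|f_l\|_{L^p}$. For $p=\infty$ this follows from Minkowski's inequality and \eqref{finite} with $\alpha=t$.

Let $p<\infty$. Choose $\beta$ in \eqref{finite} for $\alpha=tp'<2$, and put $\beta_0=p-(p-1)\beta$. Then $\beta_0<1$ and $\beta_0/p+\beta/p'=1$. By H\"older's inequality, for any $F\ge0$,
\begin{equation}\label{hold}
\int_{\mathcal U}F\,|Q|^{-t}\Pi^{-1}\,da\,db\le C\Big(\int_{\mathcal U}F^p\,\Pi^{-\beta_0}\,da\,db\Big)^{1/p}.
\end{equation}
If $y_{2l_0}$ is held fixed instead of $S$, then $(a,b)\mapsto(y_j)_{j\ne2l_0}$ is an affine map that preserves measure. The odd variable $y_{2l-1}$ occurs in $\Pi^{-\beta_0}$ only through $|a_l|^{-\beta_0}|b_l|^{-\beta_0}$. Its integral over $\{|a_l|,|b_l|\le R\}$ is bounded by the Cauchy-Schwarz inequality, since $\beta_0<1$. Hence, uniformly in $y_{2l_0}$,
\begin{equation}\label{fixed}
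\int_{\mathcal U}\prod_{l\ne l_0}f_l(y_{2l})^p\,\Pi^{-\beta_0}\,da\,db\le C\prod_{l\ne l_0}\|f_l\|_{L^p}^p.
\end{equation}

For $q=p$, apply \eqref{hold} at fixed $S$, take the $p$-th power and integrate in $S$. For fixed $(a,b)$ the substitution $S\mapsto y_{2l_0}$ is a translation, so \eqref{fixed} gives the desired bound. For $q=1$, make this substitution first in $\int\mathcal M\,dS$, and then apply \eqref{hold} and \eqref{fixed} at fixed $y_{2l_0}$. The cases $1<q<p$ follow from the Riesz-Thorin theorem, applied to the linear map $f_{l_0}\mapsto\mathcal M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem4}]
We treat $M_u(f,v)$. The substitution $(a,b)\mapsto(-b,-a)$ puts $M_u(v,f)$ in the same form, with $\bar ab$ in place of $a\bar b$, which does not affect the argument.

For a smooth kernel $K$ let
\begin{align*}
U[K]f(S)&=\iint K(S,a,b)\,f(S-a)\,v(S+b)\,da\,db\\
&=\iint K(S,S-y,y'-S)\,f(y)\,v(y')\,dy\,dy'.
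\end{align*}
Suppose that $K$ is supported in $\{|a|\le2\alpha,\ |b|\le2\beta\}$, and put $d=\max(\alpha,\beta)$. Then
\begin{equation}\label{UL}
\|U[K]f\|_{L^q}\le C\alpha^2\beta^2d^{-2/p}\sup|K|\,\|v\|_{L^p}\|f\|_{L^q}.
\end{equation}
Indeed, $|U[K]f|\le\sup|K|\,(1_\alpha*|f|)(1_\beta*|v|)$, where $1_\alpha$ is the indicator of the disc of radius $2\alpha$ about the origin. For $q=p$, estimate the factor with the larger radius in $L^\infty$ by H\"older's inequality, and the other one in $L^p$ by Young's inequality. For $q=1$, use
\[
\|1_\alpha*1_\beta*|v|\|_{L^\infty}\le C\alpha^2\beta^2d^{-2/p}\|v\|_{L^p}.
\]
The other values of $q$ follow by interpolation.

The second expression for $U[K]f$ makes sense for any distribution $f$. For a real partial derivative $\partial$ it shows that
\[
U[K]\partial f=U[\partial_aK]f,\qquad\partial\,U[K]f=U[(\partial_S+\partial_a-\partial_b)K]f.
\]
Thus for every multi-index $J$ we have the two formulas
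\begin{equation}\label{two}
U[K]\partial^Jf=U[\partial_a^JK]f=\sum_{I\le J}\binom JI\,\partial^I\,U\big[(\partial_b-\partial_S)^{J-I}K\big]f.
\end{equation}

Take a smooth partition of unity $\sum_{\alpha\in2^{\mathbb Z}}\vartheta_0(a/\alpha)=1$ on $\C\setminus\{0\}$, with $\vartheta_0$ supported in $\{1/2\le|a|\le2\}$. Since $f$ and $v$ are supported in $\bar D$,
\[
M_u(f,v)=\sum_{\alpha,\beta\le2R}U[K_{\alpha\beta}]f,
\]
where $\alpha,\beta$ are dyadic and
\[
K_{\alpha\beta}=\rho(2\tau ab+\tau u^2)\,\frac{\chi(S+b-a)}{4\pi^2a\bar b}\,\vartheta_0(a/\alpha)\,\vartheta_0(b/\beta).
\]
On the support of $K_{\alpha\beta}$, the function $\rho$ and its derivatives of order at most two, evaluated at $2\tau ab+\tau u^2$, are bounded by $C(1+\tau|u|^2)^3(1+\tau\alpha\beta)^{-3}$. Each derivative in $a$ costs at most $C\alpha^{-1}(1+\tau\alpha\beta)$, and each derivative in $b$ at most $C\beta^{-1}(1+\tau\alpha\beta)$. So for $|I|+|J|+|J'|\le2$,
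\begin{equation}\label{Kb}
|\partial_S^I\partial_a^J\partial_b^{J'}K_{\alpha\beta}|\le C\Lambda\,\alpha^{-1-|J|}\beta^{-1-|J'|},\qquad\Lambda=\frac{(1+\tau|u|^2)^3}{1+\tau\alpha\beta}.
\end{equation}

Let $W^{-2,q}$ be the space of sums $\sum_{|J|\le2}\partial^Jf_J$ with $f_J\in L^q(\R^2)$, with the quotient norm. By \eqref{UL} and \eqref{Kb},
\[
\|U[K_{\alpha\beta}]\|_{L^q\to L^q}\le C\Lambda\,\alpha\beta\,d^{-2/p}\|v\|_{L^p}.
\]
Now use the first formula in \eqref{two} if $\alpha\ge\beta$, and the second one if $\alpha<\beta$. In either case each derivative that falls on the kernel costs at most $Cd^{-1}$. Since $d\le2R$, we obtain
\[
\|U[K_{\alpha\beta}]\|_{W^{-2,q}\to W^{-2,q}}\le C\Lambda\,\alpha\beta\,d^{-2/p-2}\|v\|_{L^p}.
\]
We have $B^0_{q,1}\subset L^q\subset B^0_{q,\infty}$ and $B^{-2}_{q,1}\subset W^{-2,q}\subset B^{-2}_{q,\infty}$. Real interpolation of Besov spaces \cite[Theorem 6.4.5]{BL} therefore gives $(L^q,W^{-2,q})_{t/2,1}=B^{-t}_{q,1}$. Hence, for both choices of $Y$,
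\[
\|U[K_{\alpha\beta}]\|_{Y\to Y}\le C\Lambda\,\alpha\beta\,d^{-2/p-t}\|v\|_{L^p}\le C\Lambda\,(\alpha\beta)^{2\theta}\|v\|_{L^p},
\]
because $d\ge(\alpha\beta)^{1/2}$ and $1-1/p-t/2=2\theta$. Finally,
\[
\Lambda\le(1+\tau|u|^2)^3(\tau\alpha\beta)^{-\theta},
\]
and the dyadic sum $\sum_{\alpha,\beta\le2R}(\alpha\beta)^\theta$ converges. This proves the lemma.
\end{proof}

\section{Optimality of Theorems \ref{maintheo} and \ref{gentheo}}\label{secopt}

The construction below rests on a count of parameters. Up to an error $e^{-cn}$, the map $\Phi_v$ is described by about $n^2$ real numbers, while a potential that varies at scale $1/n$ has $n^2$ degrees of freedom.

\begin{proof}[Proof of Theorem \ref{opttheo}]
Fix a disc $B$ such that the concentric disc $2B$ of twice the radius has its closure in $D$. Fix a square in $B$ with sides of length $\ell$ parallel to the axes. Choose an integer $J$ with $2J>\max(s,|\sigma|)$ and a nonzero real $\phi_0\in C_c^\infty((0,\ell)^2)$, and put $\phi=\Delta^J\phi_0\ne0$. Divide the square into $n^2$ equal squares with lower left corners $z_l$, and set
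\[
V_\xi(z)=\sum_{l=1}^{n^2}\xi_l\,\phi(n(z-z_l)),\qquad\xi\in[-1,1]^{n^2}.
\]
The summands have disjoint supports. Therefore $\|V_\xi\|_{C^s}\le Cn^s$ and $\|V_\xi\|_{C^{2J}}\le Cn^{2J}$, and $V_\xi$ is $n^{-2J}\Delta^J$ applied to a uniformly bounded function. It follows that
\[
\|P_jV_\xi\|_{L^\infty}\le C\min(2^j/n,\,n/2^j)^{2J},
\]
and so
\begin{equation}\label{Vb}
\|V_\xi\|_{B^{-\sigma}_{\infty,1}(\R^2)}\le Cn^{-\sigma}.
\end{equation}

Let $\mathcal G$ be the inverse of $-\Delta$ in $D$ with Dirichlet conditions, and let $\mathcal G_B$ be its compression to $L^2(B)$. Put $v_\xi=c_0n^{-s}V_\xi$, where $c_0>0$ is independent of $n,\xi$ and so small that
\[
\|v_\xi\|_{C^s(\bar D)}\le N,\qquad\|v_\xi\|_{L^\infty}\|\mathcal G\|_{L^2\to L^2}\le\tfrac12.
\]
Then $\Phi_{\pm v_\xi}$ are defined. Let $H_f$ be the harmonic extension of $f$. The solution of \eqref{equa} with potential $\pm v_\xi$ and trace $f$ equals $(I\pm\mathcal G_Bv_\xi)^{-1}H_f$ on $B$. We apply \eqref{aless} to the pairs of potentials $(\pm v_\xi,0)$ and subtract. This gives
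\[
\langle(\Phi_{v_\xi}-\Phi_{-v_\xi})f,f'\rangle=\mathcal B_\xi(H_f,H_{f'}),
\]
where
\[
\mathcal B_\xi(H,H')=\int_Bv_\xi\,\big[(I+\mathcal G_Bv_\xi)^{-1}H+(I-\mathcal G_Bv_\xi)^{-1}H\big]\,H'\,dz.
\]
These bilinear forms are uniformly bounded on $L^2(B)$ and real on real functions. They depend continuously on $\xi$, and $\mathcal B_{-\xi}=-\mathcal B_\xi$.

Let $L=\lfloor n/4\rfloor$, and let $\mathcal H_L$ be the space of real harmonic polynomials of degree at most $L$. The restriction of $\mathcal B_\xi$ to $\mathcal H_L\times\mathcal H_L$ is described by $d=(2L+1)^2$ real numbers, and $d\le n^2/2$ for $n\ge5$.

For $x$ in the unit sphere $S^d\subset\R^{d+1}$, the polynomial $\pi_x(l)=\sum_{j=0}^dx_jl^j$ has at most $d$ zeros. By compactness there is $A_n>0$ such that, for every $x\in S^d$, we have $A_n|\pi_x(l)|\ge1$ for at least $n^2-d$ values of $l\in\{1,\dots,n^2\}$. Define
\[
\xi_l(x)=\max\big(-1,\min(1,A_n\pi_x(l))\big).
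\]
The map $x\mapsto\mathcal B_{\xi(x)}|_{\mathcal H_L\times\mathcal H_L}$ from $S^d$ to $\R^d$ is continuous and odd. By the Borsuk-Ulam theorem it has a zero. So there is $\xi$, with at least $n^2/2$ coordinates equal to $\pm1$, such that $\mathcal B_\xi$ vanishes on $\mathcal H_L\times\mathcal H_L$. We take $v^{(n)}=v_\xi$.

A function $H$ harmonic in $D$ differs on $B$ from its Taylor polynomial of degree $L$ by at most $C2^{-L}\sup_{2B}|H|$. This polynomial lies in the complex span of $\mathcal H_L$. Therefore
\[
|\langle(\Phi_{v_\xi}-\Phi_{-v_\xi})f,f'\rangle|\le C2^{-L}\sup_{2B}|H_f|\,\sup_{2B}|H_{f'}|.
\]
Interior estimates give $\sup_{2B}|H_f|\le C\|f\|_{H^{1/2}(\partial D)}$. If $\partial D$ is $C^2$, the Poisson kernel is bounded on $2B\times\partial D$, so that also $\sup_{2B}|H_f|\le C\|f\|_{L^1(\partial D)}$. This proves both bounds on $\Phi_{v^{(n)}}-\Phi_{-v^{(n)}}$.

Finally, $\int V_\xi^2\ge\frac12\|\phi\|_{L^2}^2$ by the choice of $\xi$. Since $V_\xi\in C_c^\infty(D)$, its pairing with any extension of $v_\xi|_D$ equals $\int v_\xi V_\xi$. By duality and \eqref{Vb},
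\[
c\,n^{-s}\le\int v_\xi V_\xi\,dz\le C\|v_\xi\|_{B^\sigma_{1,\infty}(D)}\|V_\xi\|_{B^{-\sigma}_{\infty,1}(\R^2)}\le Cn^{-\sigma}\|v_\xi\|_{B^\sigma_{1,\infty}(D)}.
\]
This is the required lower bound.
\end{proof}

\end{document}
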